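\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

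\title{Rigid homotopy sections and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Lazda's rigid homotopy obstruction, applied to a suitable Zariski open cover, is the only obstruction to the existence of points. If $X$ is any proper variety over a function field $F$ of transcendence degree at least two over a perfect field of positive characteristic, then $X$ has a finite open cover such that every homotopy section of a member of the cover determines a point of $X$ over the perfect closure of $F$. An integrality condition singles out points over $F$ itself. Only the cohomology ring is used, and we classify its sections completely for punctured projective lines with two moduli. We also deduce versions for global function fields and for continuous sections of complex families.
\end{abstract}

\maketitle

\tableofcontents

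\section{Introduction}

This paper is about how much the rigid rational homotopy type knows about rational points. In \cite{Laz14}, Lazda attaches a relative homotopy type to every morphism $X\rightarrow S$ of varieties over a perfect field $k$ of characteristic $p>0$. A section of the morphism gives a section of the homotopy type, and so one obtains an obstruction to the existence of sections. He shows that it is non-trivial for a double cover of the line, and its strength in general is left open. Our main result, Theorem \ref{centre} together with Corollary \ref{main}, is that Zariski locally on $X$ there is no other obstruction. Let $F=k(S)$ have transcendence degree at least two, and let $X$ be any proper $F$-variety. We construct a finite open cover $X=\bigcup U_i$ such that $X$ has a point over the perfect closure of $F$ if and only if, after a purely inseparable extension of $F$, one of the $U_i$ has a homotopy section. Moreover, $X$ has an $F$-point if and only if one of the $U_i$ has a homotopy section with integral residues. The point is recovered from the section, using nothing but the induced map on $H^1$ and its compatibility with cup products. Over a global function field the same statements hold after adjoining one variable, and they are false on the level of cohomology rings if one does not. The proof also applies to singular cohomology. There it says that a proper family of complex varieties, over a base of dimension at least two, has a rational section if and only if one of the $U_i$ has a continuous section over a dense Zariski open subset of the base.

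The heart of the matter is the case of the projective line with finitely many points removed. If the cross-ratios of these points generate a field of transcendence degree at least two, we prove that every multiplicative section of the cohomology ring either comes from a unique point or is attached to a unique puncture (Theorem \ref{line} and Corollary \ref{classification}). This is a section conjecture for rational cohomology, and five punctures are enough for it. Since the point may be inseparable of arbitrarily high degree, we work with divisors of residues in place of differential forms, and we find it by means of a Castelnuovo--de Franchis theorem. Over $\C$ such theorems for open varieties are due to Arapura \cite{Ara97}, and the proof that we give follows the work of Totaro, Pereira and Bogomolov--Pirutka--Silberstein on disjoint divisors (see \cite{Tot00,Per06,BPS16}). We then use the punctured line to give every function a `value' at a section, and show that finitely many cup product relations force these values to satisfy the equations of $X$.

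The idea of applying an obstruction to an open cover, and of reducing to open subsets of $\PP^1$, is that of Corwin and Schlank \cite{CS20}. They show that over totally real and imaginary quadratic fields the Brauer--Manin obstruction on a fine enough cover detects the absence of rational points, and hence so does the \'etale homotopy obstruction of \cite{HS13,Pal15}. In their setting an adelic point is given, and it is this which guarantees that the equations of $X$ hold; we have no local points to start from. That the relation $\{t\}\cup\{1-t\}=0$ obstructs sections of a punctured line was observed by Ellenberg (see \cite{Wic12}), and unipotent sections of generic curves have been studied by Hain, Watanabe and Luo--Watanabe \cite{Hai11,Wat14,LW26}. Closest to us in spirit is the birational anabelian geometry of Bogomolov--Tschinkel, Bogomolov--Rovinsky--Tschinkel and Topaz \cite{BT09,BRT17,Top19}, where fields and valuations are recovered from degree one classes and the vanishing of their products. Those arguments have the whole function field at their disposal. The point here is that a single open set of finite type, chosen before the section is given, is sufficient.

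\section{Homotopy sections and cohomology rings}\label{tools}

We begin by collecting the properties of rigid cohomology that will be used, and by passing from homotopy sections to their effect on cohomology.

Let $k$ be a perfect field of characteristic $p>0$, and $K$ a complete discretely valued field of characteristic $0$ with residue field $k$. Let $\Lambda$ be the completed maximal unramified extension of $K$, with residue field $\kb$. Rigid cohomology is taken with coefficients in $K$ over $k$, and in $\Lambda$ over $\kb$. A variety is a separated scheme of finite type over a field, a function field is a finitely generated extension of $k$, and $F^\perf$ denotes the perfect closure of $F$.

Let $F=k(S)$ be a function field and $U$ an $F$-variety. After shrinking $S$ we can spread $U$ out to a morphism $f:\mathscr{U}\rightarrow S$ of $k$-varieties, and we put
\begin{equation}
H^*(U)=\varinjlim_{S'}H^*_\rig(\mathscr{U}\times_SS'/K),\qquad H^*(F)=H^*(\Spec F),
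\end{equation}
where $S'$ runs over the dense open subsets of $S$. This is a graded commutative $H^*(F)$-algebra which does not depend on any choices. We use the same notation over $\kb$. A unit $u$ has a class $\{u\}\in H^1$, the pull-back by $u$ of the class of $dt/t$ on $\mathbb{G}_m$. The following facts are standard, see \cite{Ber97,CD12,Ill79,Tsu99,vdP86}.

\begin{itemize}
\item[(R1)] We have $\{uv\}=\{u\}+\{v\}$, and $\{c\}=0$ for $c\in k^\times$. Cohomology is $\A^1$-invariant, and that of a smooth affine variety vanishes above its dimension. Applied to $\PP^1\setminus\{0,1,\infty\}$, this gives $\{u\}\cup\{1-u\}=0$ whenever $u$ and $1-u$ are units.
\item[(R2)] A finite extension of function fields induces an injection on cohomology, which is bijective if the extension is purely inseparable. Cohomology commutes with the extension from $(k,K)$ to $(\kb,\Lambda)$.
\item[(R3)] If $Z$ is a smooth divisor in a smooth variety $Y$, there is an exact sequence
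\[ \cdots\rightarrow H^i(Y)\rightarrow H^i(Y\setminus Z)\xrightarrow{\partial_Z}H^{i-1}(Z)\rightarrow H^{i+1}(Y)\rightarrow\cdots \]
compatible with restriction to open subsets. If $\pi$ is an equation for $Z$, then $\partial_Z(\{\pi\}\cup\alpha)=\alpha|_Z$ for $\alpha\in H^*(Y)$. Removing from $Y$ a closed subset of codimension at least two does not change $H^1$.
\item[(R4)] The residues of a degree one class on an open subset of a smooth projective curve over $\kb$ add up to zero.
\item[(R5)] If $Y/\kb$ is smooth, connected and projective then $H^1(\Alb Y)\cong H^1(Y)$. A surjection of abelian varieties induces an injection on $H^1$.
\end{itemize}

\begin{definition}
Let $F\subset F'$ be function fields and $U$ an $F$-variety. We denote by $\Sigma(U,F')$ the set of homomorphisms of graded $H^*(F)$-algebras $s:H^*(U)\rightarrow H^*(F')$. An element of $\Sigma(U,F)$ is called a \emph{cohomological section} of $U$.
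\end{definition}

The set $\Sigma(U,F')$ is covariant in $U$, and by (R2) there is a natural map
\begin{equation}
U(F'^{\,\perf})\rightarrow\Sigma(U,F'),\qquad x\mapsto x^*.
\end{equation}

The relative rigid rational homotopy type of $f:\mathscr{U}\rightarrow S$ is defined in \cite{Laz14} as the object $\R f_*(\cO^\dagger_{\mathscr{U}/K})$ of the homotopy category of $\cO^\dagger_{S/K}$-dga's on the overconvergent site of $S$. By a \emph{homotopy section} of $U$ we will mean a morphism
\begin{equation}\label{hs}
\R f_*(\cO^\dagger_{\mathscr{U}/K})\rightarrow\cO^\dagger_{S/K}
\end{equation}
in this category, where $S$ may be replaced by any dense open subset. Every $F$-point of $U$ gives a homotopy section, which is moreover compatible with Frobenius.

\begin{lemma}\label{htoc}
A homotopy section of $U_{F'}$ induces an element of $\Sigma(U,F')$. In particular, it induces a cohomological section of $U$ if $F'/F$ is purely inseparable.
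\end{lemma}

\begin{proof}
Composing with $H^*(U)\rightarrow H^*(U_{F'})$, we reduce to $F'=F$. The formation of $\R f_*$ commutes with restriction to an open subset $S'\subset S$, and the cohomology ring of the derived global sections of $\cO^\dagger$ is the rigid cohomology ring (see the base change and comparison results of \cite{Laz14}). Taking derived global sections of \eqref{hs} over $S'$ therefore gives homomorphisms of $H^*_\rig(S'/K)$-algebras $H^*_\rig(\mathscr{U}\times_SS'/K)\rightarrow H^*_\rig(S'/K)$, compatible as $S'$ shrinks. The last statement follows from (R2).
\end{proof}

From now on it is only the sets $\Sigma(U,F')$ that we need to understand. No compatibility with Frobenius will be assumed.

\section{Residues and pencils}\label{residues}

Our next task is to turn a degree one class into a divisor, and to see what the vanishing of a cup product says about two such divisors. Throughout this section $\Omega$ is an algebraically closed field of finite transcendence degree $n\geq1$ over $\kb$.

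\subsection{Numerically trivial divisors}

A \emph{model} of $\Omega$ is a smooth connected projective $\kb$-variety $Y$ of dimension $n$, together with a $\kb$-embedding $\kb(Y)\subset\Omega$. By de Jong's theorem \cite{dJ96} the models form a cofiltered system. On passing to a larger model, we may arrange that finitely many given elements of $\Omega$ are morphisms to $\PP^1$, and that finitely many given divisors are supported on a strict normal crossings divisor.

Let $N(Y)$ be the vector space of numerically trivial divisors on $Y$ with coefficients in $\Lambda$. These are actual divisors, and not divisor classes. Put
\begin{equation}
N(\Omega)=\varinjlim_YN(Y),
\end{equation}
with respect to the pull-back maps, which are injective. An element $f\in\Omega^\times$ has a divisor $[f]\in N(\Omega)$, and $[f]=0$ if and only if $f\in\kb^\times$. A $\kb$-embedding $\Omega'\subset\Omega$ of algebraically closed fields induces an injection $N(\Omega')\subset N(\Omega)$. By a \emph{pencil} we will mean an algebraically closed subfield $E\subset\Omega$ of transcendence degree one over $\kb$. Every non-constant $f\in\Omega$ lies in a unique pencil $E_f$.

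\begin{lemma}\label{disjoint}
If $E\neq E'$ are pencils, then $N(E)\cap N(E')=0$. If $[f]\in N(E)$, then $f\in E$.
\end{lemma}

\begin{proof}
Let $\xi$ lie in the intersection. Choose models $C,C',Y$ of $E,E',\Omega$ such that $\xi$ is pulled back along morphisms $Y\rightarrow C$ and $Y\rightarrow C'$. Since $Y\rightarrow C\times C'$ is surjective, every fibre of $Y\rightarrow C$ surjects onto $C'$. The support of $\xi$ is a union of such fibres and has finite image in $C'$, so it is empty. For the second statement we may suppose that $f$ is non-constant, and take $E'=E_f$.
\end{proof}

A valuation $w:\Omega^\times\rightarrow\Q$ will be called \emph{divisorial} if on some model $Y$ it restricts to a positive multiple of $\ord_Z$, for a prime divisor $Z\subset Y$. The same then holds on every larger model, and $w$ extends to a linear form $w:N(\Omega)\rightarrow\Lambda$. The residue field $\Omega_w$ is an algebraic closure of $\kb(Z)$. Suppose that $n\geq2$. If $w(\xi)=0$, then we may pull $\xi$ back to a model of $\Omega_w$ mapping to $Z$, and so obtain
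\begin{equation}
\xi|_w\in N(\Omega_w).
\end{equation}
If $w(f)=0$ then $[f]|_w=[\bar f]$, where $\bar f$ is the residue class of $f$. If $w$ is trivial on a pencil $E$, then $w$ vanishes on $N(E)$, and $\xi\mapsto\xi|_w$ is the \emph{injective} map $N(E)\rightarrow N(\Omega_w)$ induced by the embedding $E\rightarrow\Omega_w$.

\subsection{The divisor of a cohomology class}

Let $Y$ be a smooth connected $\kb$-variety and $\alpha$ a degree one class on a dense open subset $Y^\circ$. Applying (R3) near the generic point of each prime divisor, we define $\dv\alpha=\sum_Z\partial_Z(\alpha)Z$. Thus $\dv\{f\}$ is the divisor of $f$.

\begin{lemma}\label{pullback}
Let $g:Y'\rightarrow Y$ be a morphism of smooth connected varieties whose image meets $Y^\circ$. Then $\dv(g^*\alpha)=g^*\dv\alpha$. If $Y$ is projective, then $\dv\alpha$ is numerically trivial.
\end{lemma}

Before giving the proof we recall the Hodge index theorem \cite{Kle71}. If $Y$ is smooth and projective of dimension $n\geq2$, and $H$ is a very ample divisor, then
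\begin{equation}
\pair{D}{D'}=D\cdot D'\cdot H^{n-2}
\end{equation}
is non-degenerate, of signature $(1,\rho-1)$, on real divisors modulo numerical equivalence. In particular:
\begin{itemize}
\item[(H)] if $D,D'$ are numerically non-trivial, $\pair{D}{D}\geq0$, $\pair{D'}{D'}\geq0$ and $\pair{D}{D'}=0$, then $D$ and $D'$ are numerically proportional and $\pair{D}{D}=\pair{D'}{D'}=0$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{pullback}]
The first statement is local on $Y$, so we may assume that $\dv\alpha=\sum\lambda_iZ_i$ with each $Z_i$ cut out by a function $u_i$. Then $\alpha-\sum\lambda_i\{u_i\}$ has no residues, and extends to $Y$ by (R3). Its pull-back therefore extends to $Y'$, which is the claim. If $Y$ is projective, then by the first statement and (R4), $\dv\alpha$ has degree zero on every smooth connected curve meeting $Y^\circ$. For $n\geq2$ this gives $\pair{\dv\alpha}{D}=0$ for all very ample $D$, and we conclude by non-degeneracy.
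\end{proof}

\begin{definition}
We say that $\xi,\eta\in N(\Omega)$ \emph{commute} if for some model $Y$ there are $\alpha,\beta\in H^1(\kb(Y))$ with $\dv\alpha=\xi$, $\dv\beta=\eta$ and $\alpha\cup\beta=0$ in $H^2(\kb(Y))$.
\end{definition}

For the rest of this section we assume that $n\geq2$.

\begin{lemma}\label{tame}
If $\xi$ and $\eta$ commute, then for every divisorial valuation $w$ we have
\begin{equation}
\bigl(w(\xi)\eta-w(\eta)\xi\bigr)\big|_w=0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\alpha,\beta$ as in the definition. Enlarging $Y$ and rescaling $w$, we may assume that $w$ restricts to $\ord_Z$. Let $\pi$ be an equation for $Z$ at its generic point. By (R3) we have $\alpha=w(\xi)\{\pi\}+\alpha_0$ and $\beta=w(\eta)\{\pi\}+\beta_0$, where $\alpha_0,\beta_0$ are defined near this point. So is $\gamma=w(\xi)\beta-w(\eta)\alpha=w(\xi)\beta_0-w(\eta)\alpha_0$, and
\[ 0=\alpha\cup\beta=\{\pi\}\cup\gamma+\alpha_0\cup\beta_0. \]
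Applying $\partial_Z$ shows that $\gamma$ vanishes on a dense open subset of $Z$. Now apply Lemma \ref{pullback} to $\gamma$ and to a model of $\Omega_w$.
\end{proof}

\subsection{A Castelnuovo--de Franchis theorem}\label{albanese}

We will twice need the following construction. Let $\mathscr{Z}$ be a finite set of prime divisors on a model $Y$, and let $A=\Alb Y$. Let $B\subset A$ be the smallest abelian subvariety such that $Y\rightarrow A/B$ contracts each $Z\in\mathscr{Z}$ to a point, and let $M$ be the pull-back to $Y$ of an ample divisor on $A/B$. Then:
\begin{itemize}
\item $M$ is nef, $\pair{M}{Z}=0$ for all $Z\in\mathscr{Z}$, and $M$ is numerically trivial only if $B=A$;
\item given dense open subsets $Z^\circ\subset Z$, there are finitely many smooth connected projective curves $C_j\rightarrow Y$, each mapping into some $Z\in\mathscr{Z}$ and meeting $Z^\circ$, such that $\prod_j\Jac C_j\rightarrow A$ has image $B$.
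\end{itemize}
The second point holds because any two points of $Z$ lie on an irreducible curve in $Z$.

\begin{proposition}\label{cdf}
If $\xi,\eta\in N(\Omega)$ commute and are linearly independent, then there is a pencil $E$ such that $\xi,\eta\in N(E)$.
\end{proposition}

\begin{proof}
Choose a model $Y$ on which $\xi=\sum d_iZ_i$ and $\eta=\sum e_iZ_i$, where $\sum Z_i$ has strict normal crossings and $(d_i,e_i)\neq(0,0)$ for all $i$. If $Z_i$ meets $Z_j$, then Lemma \ref{tame} applied along $Z_i$ gives $d_ie_j=e_id_j$. Hence $\xi$ and $\eta$ are proportional on each connected component $\Gamma$ of $\bigcup Z_i$, and there are at least two such components. From here on the argument is that of \cite{Tot00,Per06,BPS16}.

Let $G_\Gamma$ be the matrix $(\pair{Z_i}{Z_j})_{Z_i,Z_j\subset\Gamma}$. Since $\xi$ and $\eta$ are numerically trivial and the components are disjoint, the parts of $\xi$ and $\eta$ supported on $\Gamma$ lie in the kernel of $G_\Gamma$. So $G_\Gamma$ is singular, and its largest eigenvalue $\mu_\Gamma$ is non-negative. It is also irreducible, with non-negative entries off the diagonal. By the Perron--Frobenius theorem $\mu_\Gamma$ is simple, and has an eigenvector $P_\Gamma$ with positive entries, which we regard as an effective divisor. We have $\pair{P_\Gamma}{P_\Gamma}\geq0$, and $\pair{P_\Gamma}{P_{\Gamma'}}=0$ for $\Gamma\neq\Gamma'$. By (H), every $\mu_\Gamma$ is zero, and we may scale the $P_\Gamma$ to be numerically equivalent $\Q$-divisors. As $P_\Gamma$ spans the kernel of $G_\Gamma$, we obtain
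\begin{equation}
\xi=\sum_\Gamma d_\Gamma P_\Gamma,\qquad\eta=\sum_\Gamma e_\Gamma P_\Gamma,\qquad\sum_\Gamma d_\Gamma=\sum_\Gamma e_\Gamma=0.
\end{equation}
By linear independence there are at least three divisors $P_1,P_2,P_3$ among the $P_\Gamma$.

We claim that there is a surjection $g:Y\rightarrow C$ onto a smooth projective curve, with connected fibres numerically proportional to the $P_\Gamma$. Apply the construction above to the components of $P_3$. If $B\neq A$, then by (H) the divisor $M$ is numerically proportional to $P_3$ and $\pair{M}{M}=0$. The image of $Y$ in $A/B$ is then a curve, and we take the Stein factorisation. Suppose that $B=A$. A non-zero multiple of $P_1-P_2$ is algebraically trivial, so defines a point of $A^\vee$. This point is killed by $A^\vee\rightarrow\prod_j\Jac C_j$, because the $C_j$ map into the support of $P_3$. The kernel of this map is finite. Hence $mP_1$ and $mP_2$ are linearly equivalent for some $m>0$. Being disjoint, they define a morphism $Y\rightarrow\PP^1$, and again we take the Stein factorisation.

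Every $Z_i$ is orthogonal to the fibres of $g$, so each $\Gamma$ is contained in a fibre. Any other component $Z$ of this fibre has $\pair{Z}{P_\Gamma}=0$, and so does not meet $\Gamma$. By connectedness, $\Gamma$ is the support of the whole fibre. This fibre lies in the kernel of $G_\Gamma$, so is a multiple of $P_\Gamma$. Thus $\xi$ and $\eta$ are pulled back from divisors on $C$, necessarily of degree zero.
\end{proof}

\begin{corollary}\label{commutant}
If $f\in\Omega$ is non-constant and $\eta$ commutes with $[f]$, then $\eta\in N(E_f)$.
\end{corollary}

\begin{proof}
This is clear if $\eta$ is a multiple of $[f]$. Otherwise, combine Proposition \ref{cdf} with Lemma \ref{disjoint}.
\end{proof}

\section{Sections of punctured lines}

We can now determine the cohomological sections of sufficiently small open subsets of $\PP^1$.

\begin{definition}
A finite subset of the projective line over an extension of $k$ is said to have \emph{two moduli} if its cross-ratios generate a field of transcendence degree at least two over $k$.
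\end{definition}

The basic example is $\{0,1,\infty,y,z\}$ with $y,z$ algebraically independent.

\begin{theorem}\label{line}
Let $F\subset F'$ be function fields, $T\subset\PP^1(F)$ a finite set with two moduli, and $U=\PP^1_F\setminus T$. For every $s\in\Sigma(U,F')$ there is a unique point $x\in\PP^1(F'^{\,\perf})$ such that
\begin{equation}\label{evaluation}
s\{u\}=\{u(x)\}\quad\text{in }H^1(F')
\end{equation}
for all $u\in\cO(U)^\times$ having neither a zero nor a pole at $x$.
\end{theorem}

We call $x$ the \emph{centre} of $s$. If $\infty\in T$ and $t$ is the coordinate, then for distinct finite $a,b\in T$ the units $(t-a)/(b-a)$ and $(t-b)/(a-b)$ add up to $1$, so that
\begin{equation}\label{arnold}
\bigl(\{t-a\}-\{a-b\}\bigr)\cup\bigl(\{t-b\}-\{a-b\}\bigr)=0.
\end{equation}
These are the only relations that will be used. There are three stages.
\begin{itemize}
\item We solve the equations \eqref{arnold} on the level of divisors, over an algebraic closure of $F'$.
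\item We show that the resulting point is unique, and hence purely inseparable over $F'$.
\item We pass from divisors back to cohomology classes.
\end{itemize}

\subsection{Solutions on the level of divisors}

Let $\Omega$ be as in \S\ref{residues}, with $n\geq2$.

\begin{proposition}\label{solve}
Let $T\subset\Omega$ be a finite set such that $T\cup\{\infty\}$ has two moduli. Let $\sigma:T\rightarrow N(\Omega)$ be a map such that $\sigma(a)-[a-b]$ and $\sigma(b)-[a-b]$ commute for all $a\neq b$ in $T$. Then either $\sigma$ is constant, or there exists $x\in\Omega$ such that $\sigma(a)=[x-a]$ for all $a\in T\setminus\{x\}$.
\end{proposition}

Neither the hypothesis nor the conclusion is affected if we replace each $a\in T$ by $(a-a_0)/(a_1-a_0)$ and subtract $[a_1-a_0]$ from $\sigma$. We may therefore move any two elements of $T$ to $0$ and $1$, after which $T$ contains two algebraically independent elements. The point $x$ is produced by the following lemma.

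\begin{lemma}\label{key}
Suppose that $0,1\in T$ and that $\sigma(0),\sigma(1)$ are linearly independent. Then there exists a non-constant $x\in\Omega$ with $\sigma(0)=[x]$ and $\sigma(1)=[x-1]$.
\end{lemma}

\begin{proof}
By Proposition \ref{cdf}, $\sigma(0)$ and $\sigma(1)$ lie in $N(E)$ for some pencil $E$. Choose $a\in T\setminus E$. Let $w$ be a divisorial valuation which is trivial on $E$, and put $\lambda=w(\sigma(a))$. Then $w(\sigma(0))=w(\sigma(1))=0$, and $\sigma(0)|_w,\sigma(1)|_w$ are linearly independent. For $i=0,1$ we apply Lemma \ref{tame} to the commuting pair $\sigma(i)-[a-i]$, $\sigma(a)-[a-i]$. Writing $m_i=w(a-i)$, it gives
\begin{equation}\label{local}
\bigl(-m_i\sigma(a)+\lambda[a-i]-(\lambda-m_i)\sigma(i)\bigr)\big|_w=0.
\end{equation}
There are now the following cases.
\begin{itemize}
\item If $m_0>0$, then $m_1=0$ and $[a-1]|_w=0$. So $\lambda\sigma(1)|_w=0$, and $\lambda=0$. In the same way $\lambda=0$ if $m_1>0$.
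\item If $m_0<0$, then $m_1=m_0$ and $[a/(a-1)]|_w=0$. Subtracting the two equations gives $(\lambda-m_0)(\sigma(0)-\sigma(1))|_w=0$, and so $\lambda=m_0$.
\item If $m_0=m_1=0$, then either $\lambda=0$, or else $\sigma(i)|_w=[\bar a-i]$ for $i=0,1$.
\end{itemize}

Suppose that the last alternative never occurs. Then $w(\sigma(a))=\min(w(a),0)$ for every divisorial $w$ trivial on $E$. Choose a model $Y$ which carries $\sigma(a)$, on which $a$ is a morphism to $\PP^1$, and which has a morphism $g$ to a model $C$ of $E$. Every prime divisor of $Y$ dominating $C$ comes from such a $w$, and so $\sigma(a)+a^*(\infty)$ is supported in fibres of $g$. Let $\Phi$ be a fibre of $g$. As $\sigma(a)$ is numerically trivial, we get $\pair{a^*(\infty)}{\Phi}=0$. This is impossible, since $a\notin E$ means that $(g,a):Y\rightarrow C\times\PP^1$ is surjective.

Hence there is a $w$ with $\sigma(i)|_w=[\bar a-i]$ for $i=0,1$. By Lemma \ref{disjoint}, applied in $\Omega_w$, the element $\bar a$ is the image of some $x\in E$. Since $N(E)\rightarrow N(\Omega_w)$ is injective, $\sigma(i)=[x-i]$. Finally, $x$ is non-constant because $\sigma(0)\neq0$.
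\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
First assume that $\sigma(a)-[a-b]$ and $\sigma(b)-[a-b]$ are linearly independent for some $a\neq b$. Move this pair to $0,1$ and take $x$ as in Lemma \ref{key}. Let $b\in T\setminus\{0,1,x\}$. Suppose that $c\in T\setminus\{b,x\}$ is already known to satisfy $\sigma(c)=[x-c]$, and put
\[ u_c=\frac{x-c}{b-c}. \]
Then $\sigma(b)-[b-c]$ commutes with $[u_c]$, while $[x-b]-[b-c]=[u_c-1]$. If $u_c$ is non-constant, Corollary \ref{commutant} therefore gives
\[ \sigma(b)-[x-b]\in N(E_{u_c}). \]
By Lemma \ref{disjoint}, we will have $\sigma(b)=[x-b]$ as soon as two of the $u_c$ are algebraically independent. Note that $b=(1-u_1)/(u_0-u_1)$, so that $\kb(u_0,u_1)=\kb(x,b)$. If $b\notin E_x$ then $u_0,u_1$ are independent, and we are done. If $b\in E_x$, then one of $u_0,u_1$ is a non-constant element of $E_x$. Choose $a\in T\setminus E_x$; we have just shown that $\sigma(a)=[x-a]$, and $u_a=1+(x-b)/(b-a)$ does not lie in $E_x$. So we are done in this case too.

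Now assume that $\sigma(a)$, $\sigma(b)$ and $[a-b]$ lie on an affine line in $N(\Omega)$ for all $a\neq b$. We show that $\sigma$ is constant. We may suppose that $T\supset T_0=\{0,1,y,z\}$, with $y,z$ algebraically independent. The six points $[a-b]$ attached to pairs in $T_0$ are
\[ 0,\quad[y],\quad[z],\quad[y-1],\quad[z-1],\quad[y-z], \]
and they are affinely independent, as one sees on $\PP^2$. Suppose that $\sigma$ takes $r$ values on $T_0$. Whenever $\sigma(a)\neq\sigma(b)$ the point $[a-b]$ lies in the affine span of these values, so there are at most $r$ such pairs. For $r=2,3,4$ there are at least $3,5,6$ of them. Hence $\sigma$ takes a single value $\xi$ on $T_0$.

If $\sigma(b)\neq\xi$ for some other $b\in T$, then the points $[b-c]$, $c\in T_0$, all lie on the line through $\xi$ and $\sigma(b)$. The divisors of $1-1/b$, $1-y/b$ and $1-z/b$ then span a space of dimension at most one. By Lemma \ref{disjoint} these three functions lie in one pencil, which must contain $y$ and $z$. This is a contradiction.
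\end{proof}

\subsection{Descent and cohomology classes}

Let $F'$ be a function field and $\Omega\supset\kb$ an algebraic closure of it. Pulling back to a model whose function field contains $F'$ defines a map
\begin{equation}
\dv:H^1(F')\rightarrow N(\Omega),
\end{equation}
with $\dv\{f\}=[f]$ for all non-zero $f\in F'^{\,\perf}$. The pull-back $H^1(F')\rightarrow H^1(\kb(Y))$ is injective by (R2), since the components of $\Spec(F'\otimes_k\kb)$ are Galois conjugate. If $\tau\in\mathrm{Aut}(\Omega/F')$ and $\dv\alpha=[f]$ with $f\in\Omega^\times$, then also $\dv\alpha=[\tau f]$, by transport of structure.

\begin{proof}[Proof of Theorem \ref{line}]
Write $\delta(u)=\dv s\{u\}$. We first show that there is exactly one $x\in\PP^1(\Omega)$ such that
\begin{equation}\label{weak}
\delta(u)=[u(x)]\quad\text{for all $u\in\cO(U)^\times$ with neither a zero nor a pole at $x$.}
\end{equation}
Choose a coordinate $t$ for which $\infty\in T$. By \eqref{arnold}, Proposition \ref{solve} applies to $\sigma(a)=\delta(t-a)$. If $\sigma$ is constant then \eqref{weak} holds for $x=\infty$, and otherwise it holds for the point given by the proposition. Suppose that it holds for two distinct points $x,x'$. Then the cross-ratio of $x,x',a,b$ has trivial divisor for all distinct $a,b\in T\setminus\{x,x'\}$. Hence, in a suitable coordinate over $\Omega$ with $x=0$ and $x'=\infty$, we have $T\subset\PP^1(\kb)$. This contradicts the assumption on $T$.

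By uniqueness, $x$ is fixed by $\mathrm{Aut}(\Omega/F')$, and so lies in $\PP^1(F'^{\,\perf})$. By (R2) we may assume that $x\in\PP^1(F')$. Choose the coordinate anew, so that $\infty\in T$ and $x\neq\infty$. It remains to show that
\[ \varepsilon_b=s\{t-b\}-\{x-b\} \]
vanishes for every $b\in T\setminus\{x,\infty\}$. These classes have trivial divisor, so by (R3) they extend to classes in $H^1(Y)$ for any large enough model $Y$.

Fix $b$. For $a\in T\setminus\{x,b,\infty\}$ put $u_a=(x-a)/(b-a)$. Applying $s$ to \eqref{arnold} gives
\[ \{u_a\}\cup\varepsilon_b+\varepsilon_a\cup\{1-u_a\}+\varepsilon_a\cup\varepsilon_b=0. \]
Taking the residue along a component $Z$ of the divisor of zeros of $u_a$, we see that $\varepsilon_b$ vanishes on a dense open subset $Z^\circ\subset Z$. Now $a\mapsto u_a$ is the M\"obius transformation taking $x,b,\infty$ to $0,\infty,1$, so two of the $u_a$ are algebraically independent. We may assume that they are morphisms $Y\rightarrow\PP^1$, and then the sum $\Phi$ of their divisors of zeros has $\pair{\Phi}{\Phi}>0$. Apply the construction of \S\ref{albanese} to the components of $\Phi$. Since $\pair{M}{\Phi}=0$, it follows from (H) that $M$ is numerically trivial, so $B=A$. By (R5) the map $H^1(Y)\rightarrow\bigoplus_jH^1(C_j)$ is injective. The class $\varepsilon_b$ vanishes on a dense open subset of each $C_j$, hence on $C_j$ by (R3), and so $\varepsilon_b=0$.
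\end{proof}

\begin{corollary}\label{classification}
In the situation of Theorem \ref{line}, the map $x\mapsto x^*$ is a bijection from $U(F'^{\,\perf})$ onto the set of $s\in\Sigma(U,F')$ whose centre is not in $T$. The elements whose centre is a given point of $T$ form a torsor under $H^1(F')$.
\end{corollary}

\begin{proof}
Given $x$, choose the coordinate so that $\infty\in T$ and $x\neq\infty$. By $\A^1$-invariance and (R3), $H^*(U)$ is a free $H^*(F)$-module on $1$ and the classes $\{t-a\}$, for $a\in T\setminus\{\infty\}$. The relations \eqref{arnold} express all products in this basis, so they present $H^*(U)$ as a graded commutative $H^*(F)$-algebra. If $x\notin T$, then \eqref{evaluation} therefore says that $s=x^*$. If $x\in T$, it prescribes $s\{t-a\}=\{x-a\}$ for $a\neq x$, and the relations then hold for every choice of $s\{t-x\}$.
\end{proof}

\begin{remark}
The torsors attached to the punctures are the analogue of the packets of cuspidal sections in Grothendieck's section conjecture.
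\end{remark}

\section{Open covers and homotopy obstructions}

We now pass to varieties of arbitrary dimension. Unless otherwise stated, $F$ is a function field of transcendence degree at least two over $k$. Given $s\in\Sigma(U,F')$, we continue to write $\Omega$ for an algebraic closure of $F'$, and $\delta(u)=\dv s\{u\}\in N(\Omega)$ for $u\in\cO(U)^\times$.

\begin{definition}
A cohomological section $s\in\Sigma(U,F)$ is \emph{integral} if, for every $u\in\cO(U)^\times$ and every model $Y$ with $F\subset\kb(Y)$, the coefficients of $\delta(u)$ on $Y$ lie in the ring of integers of $\Lambda$.
\end{definition}

Clearly $x^*$ is integral for every $x\in U(F)$.

\begin{theorem}\label{centre}
Let $X$ be a proper $F$-variety. Then every point of $X$ has an open neighbourhood $U$ for which there are maps
\begin{equation}
c:\Sigma(U,F')\rightarrow X(F'^{\,\perf}),
\end{equation}
one for each function field $F'\supset F$, such that:
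\begin{enumerate}
\item $c(x^*)=x$ for all $x\in U(F'^{\,\perf})$;
\item $c(s)\in X(F)$ for every integral $s\in\Sigma(U,F)$.
\end{enumerate}
\end{theorem}

By functoriality, the same then holds for every smaller neighbourhood.

\subsection{Values of functions}

Let $U$ be an $F$-variety and $f\in\cO(U)$. A \emph{test set} for $f$ is a finite subset $T\subset F$ such that $T\cup\{\infty\}$ has two moduli and $f-a\in\cO(U)^\times$ for all $a\in T$. In this case $f$ maps $U$ to $\A^1_F\setminus T$, and for $s\in\Sigma(U,F')$ we define
\begin{equation}
f(s)\in\PP^1(F'^{\,\perf})
\end{equation}
to be the centre of the image of $s$. By the uniqueness in \eqref{weak}, for $\alpha\neq\infty$ we have
\begin{equation}\label{value}
\begin{aligned}
f(s)=\alpha\ &\Longleftrightarrow\ \delta(f-a)=[\alpha-a]\text{ for all }a\in T\setminus\{\alpha\},\\
f(s)=\infty\ &\Longleftrightarrow\ \delta(f-a)\text{ is independent of }a\in T.
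\end{aligned}
\end{equation}
A union of two test sets is a test set, so $f(s)$ does not depend on $T$. For the same reason, the formulae on the right hold for any $a\in F$ such that $f-a$ is a unit. If $s=x^*$, then $f(s)=f(x)$.

Fix an $F$-variety $X$ and a point $P\in X$, and put $R=\cO_{X,P}$. If $f\in R$, then $f-a\in R^\times$ for all $a\in F$ with at most one exception. Thus $f$ has test sets, as large as we like, on small enough neighbourhoods of $P$.

\begin{proposition}\label{ring}
Let $f,g\in R$ and $e\in F$. There is an open neighbourhood $U$ of $P$ such that, for all $F'$ and all $s\in\Sigma(U,F')$, the values below are defined and satisfy:
\begin{enumerate}
\item $e(s)=e$; if $e\neq0$ then $(ef)(s)=ef(s)$; and if $f\in R^\times$ then $(1/f)(s)=1/f(s)$;
\item if $f(s)$ and $g(s)$ are finite, then $(f\pm g)(s)=f(s)\pm g(s)$;
\item if $f(s)$ and $g(s)$ are finite, then $(fg)(s)=f(s)g(s)$.
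\end{enumerate}
\end{proposition}

\begin{proof}
In each part we name finitely many elements of $R$, independently of $s$. We then take $U$ so small that they all have test sets, and that those which are units in $R$ are units on $U$.

(1) The first formula follows from \eqref{value}. The other two hold because the centre in Theorem \ref{line} does not depend on a choice of coordinate.

(2) By (1) it is enough to treat $f-g$. Choose a test set $T$ for $f-g$. Choose $b_1,\ldots,b_4\in F$, linearly independent over $\kb$, such that $g-b_j$ and $f-b_j-d$ lie in $R^\times$ for all $j$ and all $d\in T$. Suitable powers of an element transcendental over $k$ will do. We will use these units, together with the units
\[ h_{j,d}=\frac{f-b_j-d}{g-b_j},\qquad h_{j,d}-1=\frac{f-g-d}{g-b_j}. \]

Now let $s$ be given, with $\alpha=f(s)$ and $\beta=g(s)$ finite, and let $d\in T\setminus\{\alpha-\beta\}$. By \eqref{value}, what we must show is that $\delta(f-g-d)=[\alpha-\beta-d]$. If $\delta(f-g-d)$ is the divisor of some $z\in\Omega^\times$ then fix such a $z$, and otherwise put $z=0$. Let $V\subset\Omega$ be the $\kb$-span of $\alpha-d$, $\beta$ and $z$. Since $\dim V\leq3$, some $b=b_j$ is not in $V$. Put $h=h_{j,d}$ and
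\[ v=\alpha-d-b,\qquad v'=\beta-b. \]
Both $v$ and $v'$ are congruent to $-b$ modulo $V$, and so are non-zero. Hence $\delta(g-b)=[v']$ and $\delta(h)=[v/v']$. Moreover, $v/v'$ is non-constant: if $v=\gamma v'$ with $\gamma\in\kb$, then reduction modulo $V$ gives $\gamma=1$, whereas $v-v'=\alpha-\beta-d\neq0$.

We compute $\delta(f-g-d)=\delta(h-1)+[v']$ from the value of $h$.
\begin{itemize}
\item If $h(s)=\infty$, then $\delta(h-1)=\delta(h)$, and we get $[v]$.
\item If $h(s)=0$, then $\delta(h-1)=0$, and we get $[v']$.
\item Otherwise $[h(s)]=[v/v']$, so $h(s)=\gamma v/v'$ for some $\gamma\in\kb^\times$. In particular $h(s)\neq1$, and we get $[\gamma v-v']$.
\end{itemize}
In every case $\delta(f-g-d)=[\gamma v-\gamma'v']$ for some $\gamma,\gamma'\in\kb$, not both zero. Then $\gamma v-\gamma'v'$ is a constant multiple of $z$, so lies in $V$. It is congruent to $(\gamma'-\gamma)b$ modulo $V$, and therefore $\gamma=\gamma'$. Thus $\delta(f-g-d)=[v-v']=[\alpha-\beta-d]$.

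(3) First suppose that $f\in R^\times$, and consider only those $s$ for which $\alpha=f(s)$ is non-zero. Choose a test set $T\subset F^\times$ for $fg$, and apply (1) and (2) to the units $g-d/f$, for $d\in T$. These take the values $\beta-d/\alpha$. So for $d\neq\alpha\beta$ we have
\[ \delta(fg-d)=\delta(f)+\delta(g-d/f)=[\alpha]+[\beta-d/\alpha]=[\alpha\beta-d], \]
and $(fg)(s)=\alpha\beta$. In general, choose distinct $e_1,e_2\in F^\times$ with $f+e_i\in R^\times$. For each $s$ at least one of the values $(f+e_i)(s)=\alpha+e_i$ is non-zero, and we use $fg=(f+e_i)g-e_ig$ together with the previous case, (1) and (2).
\end{proof}

For the second part of the theorem we need one more lemma. By \cite{dJ96} there is a model $Y$ of the algebraic closure of $F$ such that $\kb(Y)$ is a separable algebraic extension of $F$. Fix one, and let $\nu$ be the order of the finite group $\Pic(Y)[p]$.

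\begin{lemma}\label{separable}
Suppose that $f\in\cO(U)$ has a test set $T$ with more than $\nu$ elements. Then $f(s)\in\PP^1(F)$ for every integral $s\in\Sigma(U,F)$.
\end{lemma}

\begin{proof}
If not, let $q>1$ be the smallest power of $p$ for which $g=f(s)^q$ lies in $F$. Then $g$ is not a $p$th power in $F$, and by separability it is not one in $\kb(Y)$. For $a\in T$ we have $[g-a^q]=q\,\delta(f-a)$. By integrality, the divisor of $g-a^q$ on $Y$ is therefore of the form $pD_a$, where $D_a$ has integer coefficients. The classes of the $D_a$ lie in $\Pic(Y)[p]$, so two of them coincide. This gives $a\neq b$ in $T$ and $r\in\kb(Y)$ with $g-a^q=r^p(g-b^q)$. Then $r\neq1$, and $g=(a^q-r^pb^q)/(1-r^p)$ is a $p$th power, a contradiction.
\end{proof}

\subsection{The centre of a section}

\begin{proof}[Proof of Theorem \ref{centre}]
Let $P\in X$. Suppose first that $X\subset\PP^N_F$ is projective, cut out by homogeneous polynomials $G_1,\ldots,G_r$. As $F$ is infinite, we may choose homogeneous coordinates $z_0,\ldots,z_N$ none of which vanishes at $P$. Put $f_{ij}=z_j/z_i\in R^\times$. In $R$ we have the identities
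\begin{equation}\label{identities}
f_{ji}=1/f_{ij},\qquad f_{il}=f_{ij}f_{jl},\qquad G_m(f_{i0},\ldots,f_{iN})=0.
\end{equation}
These involve only finitely many inverses, sums and products. Choose $U$ so that Proposition \ref{ring} holds for each of these operations, and so that each $f_{ij}$ has a test set with more than $\nu$ elements.

Let $s\in\Sigma(U,F')$, and write $i\preceq j$ if $f_{ij}(s)$ is finite. By parts (1) and (3) of the proposition, this relation is total and transitive. So there is an index $i$ such that $f_{ij}(s)$ is finite for all $j$. Since $f_{ii}(s)=1$, we may define
\begin{equation}
c(s)=\bigl(f_{i0}(s):\cdots:f_{iN}(s)\bigr)\in\PP^N(F'^{\,\perf}).
\end{equation}
By the second identity in \eqref{identities} this does not depend on the choice of $i$. By the third,
\[ G_m\bigl(f_{i0}(s),\ldots,f_{iN}(s)\bigr)=\bigl(G_m(f_{i0},\ldots,f_{iN})\bigr)(s)=0, \]
so that $c(s)$ is a point of $X$. We have $c(x^*)=x$ because $f_{ij}(x^*)=f_{ij}(x)$, and the statement about integral sections follows from Lemma \ref{separable}.

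In general, let $W$ be an affine neighbourhood of $P$. By Chow's lemma, in the form given by \cite[Corollary 2.6]{Con07} applied to the closure of $W$, there is a projective variety $X'$ containing $W$ as an open subset, and a morphism $X'\rightarrow X$ extending the inclusion of $W$. Apply the projective case to $X'$, taking $U\subset W$, and compose $c$ with this morphism.
\end{proof}

We can now prove that the homotopy obstruction is the only one.

\begin{corollary}\label{main}
Every proper $F$-variety $X$ has a finite open cover $X=\bigcup_iU_i$ for which the following are equivalent:
\begin{enumerate}
\item $X(F^\perf)\neq\emptyset$;
\item after a finite purely inseparable extension of $F$, some $U_i$ has a homotopy section;
\item some $U_i$ has a cohomological section.
\end{enumerate}
Moreover, $X(F)\neq\emptyset$ if and only if some $U_i$ has a homotopy section whose cohomological section is integral. All of this remains true for every refinement of the cover, and whether or not homotopy sections are required to be compatible with Frobenius.
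\end{corollary}

\begin{proof}
Cover $X$ by finitely many open sets as in Theorem \ref{centre}. A point of $X$ lies in some $U_i$, and gives a Frobenius compatible homotopy section over its field of definition. This is integral for an $F$-point. So (1) implies (2), which implies (3) by Lemma \ref{htoc}. The remaining implications are Theorem \ref{centre}.
\end{proof}

\begin{corollary}\label{global}
Let $F_0$ be a function field of transcendence degree one over $k$, for example a global function field, and let $X$ be a proper $F_0$-variety. Let $y$ be an indeterminate. There is a finite open cover $X_{F_0(y)}=\bigcup_iU_i$ such that $X(F_0)\neq\emptyset$ if and only if some $U_i$ has a homotopy section whose cohomological section is integral. Likewise, $X(F_0^\perf)\neq\emptyset$ if and only if some $U_i$ has a cohomological section.
\end{corollary}

\begin{proof}
By properness, for any field $L\supset F_0$ the variety $X$ has a point over a rational function field in one variable over $L$ if and only if it has an $L$-point. Since $F_0(y)^\perf$ is the union of the fields $F_0^{1/q}(y^{1/q})$, the result follows from Corollary \ref{main}.
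\end{proof}

The proofs of Theorem \ref{line} and of Theorem \ref{centre}(1) use nothing about cohomology except (R1)--(R5), and nothing about the characteristic. They therefore apply as they stand to $\ell$-adic cohomology over an algebraically closed field, with $K=\Lambda=\Q_\ell$, and to singular cohomology over $\C$, with $K=\Lambda=\Q$. In the last case the result is a topological one.

\begin{corollary}\label{complex}
Let $X\rightarrow S$ be a proper morphism of complex varieties, with $S$ integral of dimension at least two. After shrinking $S$, there is a finite Zariski open cover $X=\bigcup_iU_i$ with the following property. The morphism $X\rightarrow S$ has a rational section if and only if some $U_i(\C)\rightarrow S(\C)$ has a continuous section over a dense Zariski open subset of $S$.
\end{corollary}

\begin{proof}
Spread out a cover of the generic fibre by open sets as in Theorem \ref{centre}(1). A continuous section induces a cohomological section, whose centre is a point over the perfect field $\C(S)$. The converse is clear.
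\end{proof}

\begin{remark}
The centre of a section of $U$ may lie in $X\setminus U$, as it already does for cuspidal sections of a punctured line. We do not claim that a section of a general $U$ is determined by its centre, nor have we classified homotopy sections up to homotopy. Theorem \ref{centre}(1) does show that distinct points of $U(F)$ give distinct homotopy sections.
\end{remark}

\subsection{Three examples}

We finish by checking that, for cohomological sections, none of the main hypotheses can be dropped.

\begin{itemize}
\item \emph{A cover is needed.} Let $p$ be odd, $F=k(y,z)$, and let $X$ be the conic $yx_0^2+zx_1^2=x_2^2$. The quaternion algebra $(y,z)$ is non-split, and remains so over every extension of odd degree, so $X(F^\perf)=\emptyset$. On the other hand, $X$ becomes a projective line over a quadratic extension, and taking Galois invariants gives $H^*(X)=H^*(F)[h]/(h^2)$, where $h$ is the canonical class. Hence $h\mapsto0$ is a cohomological section of $X$.

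\item \emph{The extra variable in Corollary \ref{global} is needed.} Suppose that $k$ is algebraically closed in $F_0$, and let $U$ be any geometrically connected $F_0$-variety. Then $H^0(U)=H^0(F_0)=K$, and $H^1(F_0)\rightarrow H^1(U)$ is injective, by (R2) applied to a closed point of $U$. Since $H^i(F_0)=0$ for $i\geq2$, every linear retraction of this map extends to a cohomological section of $U$.

\item \emph{Two moduli are needed in Theorem \ref{line}.} Suppose that $\{0,1,\infty\}\subset T\subset\PP^1(F_0)$, for a subfield $F_0\subset F$ of transcendence degree one over $k$. The presentation of $H^*(U)$ in the proof of Corollary \ref{classification} is still valid, and $H^2(F_0)=0$, so the classes $s\{t-a\}$ may be chosen freely in $H^1(F_0)$. Take $y\in F_0$ transcendental over $k$ and $\lambda\in K\setminus\Q$, and let $s\{t\}=\lambda\{y\}$, $s\{t-1\}=2\lambda\{y\}$. Then $\delta(t)$, $\delta(t-1)$ and $\delta(t/(t-1))$ all have irrational coefficients. At any point of $\PP^1$ one of these three functions has neither a zero nor a pole, so $s$ has no centre.
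\end{itemize}

\end{document}
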